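\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bul}[1]{\begin{center}{\large $\bullet$ #1}\end{center}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\title{Disordered Ferromagnets and Logarithmic Correlations:\\ a Proof on Hierarchical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Replica arguments predict that the energy density of a quenched random
ferromagnet belongs to a Jordan cell, so that its averaged correlations contain
logarithms. We prove this for random-bond Potts ferromagnets on hierarchical
lattices, without replicas and at any disorder strength. At a critical point the
ratio of the disconnected to the connected energy correlation grows like the sum,
over scales, of the variances of the renormalized couplings. It is of order
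$\ln r$ whenever the disorder is relevant, for example on the diamond lattice with
$q\ge7$. The coefficient of the logarithm cannot vanish, as a consequence of
correlation inequalities. We also obtain the leading logarithmic term of every
quenched $N$-point function of the energy. It is universal, and extends to all $N$
the asymptotics proposed for $N\le4$.\\
PACS: 05.70.Jk; 11.25.Hf; 64.60.Ak
\end{abstract}

\section{Introduction}

A critical system with quenched impurities fluctuates both thermally and from
sample to sample, and so it has two kinds of energy correlations. Let $E_x$ be the
local energy, $m_x=\langle E_x\rangle$ its thermal mean, and $\Av$ the disorder
average. We write
\begin{equation}
\chi_N=\Av\langle E_{x_1}\cdots E_{x_N}\rangle_c,\qquad
\kappa_N=\text{joint disorder cumulant of } m_{x_1},\dots,m_{x_N}.
\end{equation}
If the disorder is relevant in the sense of Harris \cite{Harris}, the system is
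expected to flow to a random fixed point. Cardy \cite{Cardy} argued with replicas
that this point is a logarithmic conformal field theory (LCFT) \cite{Gurarie}, in
which
\begin{equation}\label{cardy}
\kappa_2/\chi_2\sim {\rm const}\cdot\ln r .
\end{equation}
Rahimi Tabar \cite{RT} carried the argument to three and four points. He found
that the connected functions are free of logarithms, while the ratios of
disconnected to connected functions approach universal polynomials in the
$\ln r_{ij}$.

Later work solved the Ward identities of LCFT in any dimension \cite{HPV}, studied
the random-bond Ising model by conformal perturbation theory \cite{KSD}, analysed
the operator mixing caused by disorder \cite{AN,AGRS}, and found logarithmic
multiplets on disordered defects \cite{AKR}. These treatments rely on
field-theoretic assumptions, and the evidence that the constant in (\ref{cardy}) is
nonzero is perturbative. The closest rigorous work is that of Camia and Feng
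\cite{CF} on pure two-dimensional percolation. They construct the logarithmic pair
anticipated in \cite{VJS}, explain the logarithm as a sum of comparable
contributions from all scales, and note a power $N-1$ of the logarithm in the
$N$-point energy function. We borrow their view of the logarithm as a sum over
scales. We know of no earlier proof of (\ref{cardy}) at a critical point with
relevant quenched disorder.

In this article we prove it for the $q$-state random-bond Potts model, $q>1$, on a
general hierarchical lattice \cite{BO}. This is the setting in which random fixed
points were found by real-space renormalization \cite{KD,DG}. Let $v_k$ be the
variance of the coupling after $k$ renormalization steps, and let $n\propto\ln r$.
At a critical point we show that
\begin{equation}\label{intro1}
1+\kappa_2/\chi_2\asymp 1+v_0+\dots+v_{n-1},
\end{equation}
which is of order $\ln r$ for relevant disorder. At a random fixed point of a
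lattice with equivalent bonds, $\kappa_2/\chi_2=2\gamma n+O(1)$ with $\gamma>0$. On
such lattices we also obtain, for every $N$,
\begin{equation}\label{intro2}
\kappa_N=N\Big(\frac{\kappa_2}{2\chi_2}\Big)^{N-1}\chi_N+\text{lower powers of the logarithm}.
\end{equation}
The reason for (\ref{intro1}) is that $m_x$ increases with every coupling. The
contributions of the different scales therefore have the same sign and cannot
cancel.

In section 2 we introduce the model and its critical flow. In section 3 we derive
the Jordan cell and prove that its coefficient is positive. In section 4 we compute
the correlation functions (Theorems 1 and 2). There we also give the $N$-point
formula in $d$ dimensions, which is conditional on the LCFT hypothesis of
\cite{RT}.

\section{Random Ferromagnets on Hierarchical Lattices}

\bul{The Model}

Definition 1: A \emph{generator} is a finite connected graph $H$ without loops,
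with $M$ edges and two terminals $a,b$, such that

(G1) every edge lies on a self-avoiding path from $a$ to $b$;

(G2) $a$ and $b$ are not adjacent;

(G3) no single edge separates $a$ from $b$.

\noindent It follows that $H$ has no bridge, and that $H$ with an added edge $ab$
is 2-connected. We say that the bonds are \emph{equivalent} if the automorphisms
preserving $\{a,b\}$ act transitively on the edges. An example is the diamond,
which consists of two paths of length two from $a$ to $b$.

Let $H_0$ be one bond, and obtain $H_{k+1}$ by replacing each edge of $H$ by a copy
of $H_k$. We work on $H_L$ with free boundary conditions. A copy of $H_k$ arising in
this construction is a \emph{cell of level $k$}. Its size is
$r={\rm dist}(a,b)^k$.

The Boltzmann weight is $\exp\sum_eK_eE_e$, where $E_e=\delta_{\sigma_u\sigma_v}$
for $e=uv$. The couplings $K_e\in[0,\infty]$ are independent and identically
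distributed. We use the variables
\begin{equation}
t_e=\frac{e^{K_e}-1}{e^{K_e}+q-1},\qquad w_e=\ln\big(1+(q-1)t_e\big)\in I:=[0,\ln q].
\end{equation}
On a graph $G$ the partition function is ${\cal Z}=Z_G\prod_ee^{K_e-w_e}$, with
\begin{equation}
Z_G=\sum_{\omega\subset E(G)}q^{k(\omega)}\prod_{e\in\omega}qt_e\prod_{e\notin\omega}(1-t_e),
\end{equation}
where $k(\omega)$ counts clusters. This defines the model and its random-cluster
measure for all real $q>1$. Put $\alpha(w)=1-e^w/q$ and
$\nabla_x=\partial/\partial K_x=\alpha(w_x)\,\partial/\partial w_x$. Then
\begin{equation}\label{mx}
m_x=1-\alpha(w_x)+\nabla_x\ln Z_G,\qquad
\langle E_{x_1}\cdots E_{x_N}\rangle_c=\nabla_{x_1}\cdots\nabla_{x_N}\ln Z_G
\end{equation}
for $N\ge2$ distinct bonds. These formulas also make sense at $K=\infty$.

We use two standard inequalities; ``increasing'' is always meant in the weak sense.
For $q\ge1$ the random-cluster measure is stochastically increasing in each coupling
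\cite{Grimmett}. Increasing functions of independent random variables have
nonnegative covariance (the Harris inequality \cite{TEHarris}).

\bul{Dependence on a Single Bond}

Let $\tau$ be the probability that the ends of $e$ are connected in $G-e$. Summing
over the state of $e$ gives
\begin{equation}\label{one}
Z_G=Z_{G-e}\,(1-\tau+\tau e^{w_e}),\qquad
\frac{\partial\ln Z_G}{\partial w_e}=s(\tau,w_e):=\frac{\tau e^{w_e}}{1-\tau+\tau e^{w_e}} .
\end{equation}
The function $s\in[0,1]$ increases in both arguments, and
$\partial s/\partial\tau\ge1/q$. Hence $m_x=1-\alpha(1-s)$ is increasing in all
couplings. Four further facts will be needed.

(a) \emph{Derivatives of $\ln Z_G$ of a given positive order are bounded uniformly
in $G$.} Indeed, by (\ref{one}), $Z_G/Z_{G-\{e_1,\dots,e_N\}}$ is a multi-affine
function of the $e^{w_{e_i}}$ with values in $[1,q^N]$.

(b) \emph{Replacement rule.} For a network $\cal N$ with two terminals, let
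$\tau_{\cal N}$ be the probability that they are connected. Define its effective
coupling by $w_{\cal N}=\ln(1+(q-1)\tau_{\cal N})$. Suppose that $\cal N$ meets the
rest of $G$ only at its terminals. Sorting its configurations according to whether
they join the terminals gives $Z_G=q^{-2}Z_{\cal N}Z_{G'}$. Here $G'$ has a single
bond of coupling $w_{\cal N}$ in place of $\cal N$. Connection probabilities between
vertices of $G'$ are unchanged.

(c) Let $\phi(w)$ be $w_{\cal N}$ as a function of one coupling $w=w_e$. By
(\ref{one}), $w_{\cal N}=\ln Z_{\cal N^+}-\ln Z_{\cal N}$, where $\cal N^+$ has an
extra bond of coupling $\ln q$ between the terminals. So $\phi'=s^+-s^-$, where
$s^\pm=s(\tau^\pm,w)$ refer to $\cal N^+$ and $\cal N$, and $\tau^+\ge\tau^-$. Since
$\partial s/\partial w=s(1-s)$, we have $\phi''=\phi'(1-s^+-s^-)$. Therefore
\begin{equation}\label{dist}
0\le\phi'\le1,\qquad |\phi''|\le\phi'(1-\phi').
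\end{equation}
In particular $\max_I\phi'\le q\min_I\phi'$.

(d) \emph{If $e$ is pivotal for joining the terminals with positive probability in
${\cal N}-e$, then $\phi'>0$ on $I$.} Indeed, by stochastic monotonicity,
$\tau_{\cal N}|_{w=\ln q}-\tau_{\cal N}|_{w=0}$ is at least that probability. So
$\phi$ is not constant, and (c) applies.

\bul{The Critical Flow}

Let $R(w_1,\dots,w_M)$ be the effective coupling of $H$. It is smooth on $I^M$. For
a law $\mu$ on $I$, let $T\mu$ be the law of $R$ when the arguments are independent
with law $\mu$. The map $T$ is continuous on the weakly compact set of all laws. If
the bonds have law $\mu_0$, the effective coupling of a cell of level $k$ has law
$\mu_k=T^k\mu_0$. We denote its variance by $v_k$.

Definition 2: The law $\mu_0$ is \emph{critical} if $\mu_k$ tends neither to
$\delta_0$ nor to $\delta_{\ln q}$. The disorder is \emph{relevant} if
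$\Lambda:=\sum_j(\partial_jR)^2>1$ at every interior fixed point $w^*$ of the pure
map $w\mapsto R(w,\dots,w)$.

This is the usual criterion \cite{DG,DDY}. For the diamond, put $z=e^{K^*/2}$. The
fixed point equation $z=(z^4+q-1)/(2z^2+q-2)$ gives $q=(z-1)^2(z+1)$, and
$\partial_jR=z^2/(z+1)^2$. Hence $\Lambda>1$ exactly when $q>4+2\sqrt2$.

We must know that a critical flow does not degenerate. This is the picture expected
since \cite{KD,DG}. It is only an input here, and we prove what we need. For a
smooth $\Psi$ on $I^M$ and a base point $o$, changing one coordinate at a time gives
\begin{equation}\label{taylor}
\Psi(w)=\Psi(o)+\sum_j[\Psi(o^j)-\Psi(o)]+\sum_{i<j}(w_i-o_i)(w_j-o_j)\Psi_{ij}.
\end{equation}
Here $o^j$ is $o$ with $o_j$ replaced by $w_j$, and $\Psi_{ij}$ is an average of
$\partial_i\partial_j\Psi$ over points of the box with corners $o$ and $w$.

Take $\Psi=R$ and $o=0$. By (G2), ${\rm mean}(T\mu)\le C\,{\rm mean}(\mu)^2$. By
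(G3), the same holds for the mean distance to $\ln q$. So $\delta_0$ and
$\delta_{\ln q}$ have open basins, and the set $\cal K$ of critical laws is compact
and invariant. It also follows that, for $K_e=\beta J_e$ with any law of
$J_e\in(0,\infty)$, some $\beta$ is critical.

\emph{The percolation point.} Put $f_1(w)=w(\ln q-w)$ and $V_1(\mu)=\int f_1d\mu$.
If $V_1(\mu)=0$, then $\mu$ has a mass $p$ at $\ln q$ and $1-p$ at $0$. On such laws
$T$ acts by $p\mapsto P(p)$, the percolation probability of $H$. Here $P'(0)=P'(1)=0$,
and the Moore--Shannon inequality \cite{MS} states that $p(1-p)P'>P(1-P)$ on
$(0,1)$. So there is exactly one critical law $\mu^{\rm perc}$ of this kind, and
$P'>1$ at its parameter.

Apply (\ref{taylor}) to $f_1\circ R$, with $o_j$ the endpoint of $I$ nearest to
$w_j$. Then $R(o^j)=w_j$ if $j$ is pivotal in $o$, and $R(o^j)$ is an endpoint
otherwise. Also $|w_j-o_j|\le Cf_1(w_j)$. The pivotal probabilities add up to $P'$,
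so
\begin{equation}
V_1(T\mu)=P'(p)V_1(\mu)+O(V_1(\mu)^2),\qquad p=\mu(o_j=\ln q).
\end{equation}

\emph{The pure point.} Suppose that the disorder is relevant. The pure map has slope
$\sum_j\partial_jR\ge\sqrt\Lambda>1$ at each interior fixed point. So $w^*$ is
unique, and $\delta_{w^*}$ is the only critical point mass. Take $o=(w^*,\dots,w^*)$,
and put $({\cal L}f)(w)=\sum_jf(R(o^j))$ with $w_j=w$. Let $f_0=(w-w^*)^2$.
Applying (c) to each bond of $H_l$ gives ${\cal L}^lf_0\ge q^{-2}\Lambda^lf_0$.
Choose $1<\theta<\Lambda$ and $l_0$ with $q^{-2}\Lambda^{l_0}\ge\theta^{l_0}$, and
define
\[
f_2=\sum_{l=0}^{l_0-1}\theta^{-l}{\cal L}^lf_0,\qquad V_2(\mu)=\int f_2\,d\mu .
\]
Then ${\cal L}f_2\ge\theta f_2$, $f_2\ge f_0$ and $f_2(w^*)=f_2'(w^*)=0$. In
(\ref{taylor}) for $f_2\circ R$ we have
$\Psi_{ij}=f_2''(w^*)\,\partial_iR(o)\,\partial_jR(o)+O(|w-o|)$. The constant part
has a nonnegative average contribution. Hence
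\begin{equation}
V_2(T\mu)\ge\theta V_2(\mu)-CV_2(\mu)^{3/2}.
\end{equation}

Thus each $V_i$ vanishes at a single point of $\cal K$. For all laws near that
point,
\begin{equation}\label{expand}
V_i(T\mu)\ge\theta'V_i(\mu),\qquad\theta'>1 .
\end{equation}
Moreover $V_i(\mu)>0$ implies $V_i(T\mu)>0$. For $V_1$ this is because $R$ maps
interior points to interior points. For $V_2$ it is because the pure map is strictly
increasing. By compactness, $V_i\circ T$ is bounded below on the rest of $\cal K$.
So $\inf_kV_i(\mu_k)>0$ whenever $\mu_0\in\cal K$ and $V_i(\mu_0)>0$.

\emph{A random fixed point.} Still assuming relevance, put
$T_\epsilon\mu=(1-\epsilon)T\mu+\epsilon\upsilon$, with $\upsilon$ uniform on $I$.
Choose $y_-$ near $0$ and $y_+$ near $\ln q$. For small $\epsilon$, $T_\epsilon$
strictly lowers the mean of any law of mean $y_-$, and strictly raises the mean of
any law of mean $y_+$. For $y\in[y_-,y_+]$, let $\Pi_y\mu$ be the mixture of $\mu$
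with $\delta_0$ or $\delta_{\ln q}$ that has mean $y$. Consider the continuous map
\[
(\mu,y)\mapsto\big(\Pi_yT_\epsilon\mu,\ \ 2y-{\rm mean}(T_\epsilon\mu)
\text{ truncated to }[y_-,y_+]\big).
\]
It has a fixed point by the Schauder--Tychonoff theorem. There ${\rm mean}(\mu)=y$,
so $y\ne y_\pm$. Hence $y={\rm mean}(T_\epsilon\mu)$ and $\mu=T_\epsilon\mu$.

A limit $\mu^*$ of these laws as $\epsilon\to0$ is a critical fixed point of $T$. It
is neither $\mu^{\rm perc}$ nor $\delta_{w^*}$, since near those laws (\ref{expand})
gives $V_i(T_\epsilon\mu)>V_i(\mu)$ for small $\epsilon>0$. We have shown the
following.

\begin{prop}\label{flow}
Let $\mu_0$ be critical and give positive mass to $(0,\ln q)$. There are a compact
interval $I_0\subset(0,\ln q)$ and $\delta>0$ with $\mu_k(I_0)\ge\delta$ for all
$k$. If the disorder is relevant and $\mu_0$ is not a point mass, then
$\inf_kv_k>0$. If the disorder is relevant, $T$ has a fixed point $\mu^*$ that is not
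a point mass and gives positive mass to $(0,\ln q)$.
\end{prop}

From now on $\mu_0$ is critical and gives positive mass to $(0,\ln q)$. The second
condition is automatic for finite couplings. Positive constants $c,C$, and those
implicit in $O(\cdot)$ and $\asymp$, depend only on $H$, $q$, $\mu_0$ and $N$. They
do not depend on $L$, on the levels, or on the positions of the bonds.

\section{The Jordan Cell of the Energy}

\bul{Decomposition over Scales}

Fix a bond $x$ in a cell of level $n\ge1$. Let $w_k$ now denote the effective
coupling of the cell of level $k$ containing $x$. Let $\xi_k$ be the vector of
couplings of its $M-1$ siblings in the cell of level $k+1$. The variables
$w_0,\xi_0,\dots,\xi_{n-1}$ are independent. We have $w_{k+1}=\phi_k(w_k)$, where
$\phi_k(w)=R_k(w,\xi_k)$ is $R$ with $w$ in the appropriate slot. Define
\begin{equation}
D_k=\nabla_xw_k=\alpha(w_0)\prod_{l<k}\phi_l'(w_l),\qquad\rho_k=\Av D_k .
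\end{equation}
Let $A$ be the value of $m_x$ when the cell of level $n$ is taken in isolation. Our
central quantity is
\begin{equation}\label{Gamma}
\Gamma=\Cov(A,w_n)/\rho_n .
\end{equation}

Suppose that $\xi_k\in I_0^{M-1}$, an event of probability at least $\delta^{M-1}$.
Then $\phi_k'>0$ by (G1) and (d). Also $\phi_k'\le1-s^-<1$, because $H$ has no
bridge. Finally $0<\phi_k<\ln q$ on $I$, by (G3) and (G2). By compactness there is a
compact $I_1\subset(0,\ln q)$ such that
\begin{equation}\label{good}
c\le\phi_k'\le1-c,\qquad\phi_k(I)\subset I_1\qquad\text{when }\xi_k\in I_0^{M-1}.
\end{equation}

Introduce the positive operators and functions
\begin{equation}
(Q_k\psi)(w)=\Av\big[\phi_k'(w)\,\psi(\phi_k(w))\big],\qquad h_k=Q_k\cdots Q_{n-1}1,\qquad h_n=1 .
\end{equation}
Let ${\cal C}_\theta=\{\psi\in C^1(I):|\psi'|\le\theta\psi\}$. For
$\psi\in{\cal C}_\theta$, (\ref{dist}) gives
\begin{equation}\label{cone}
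|(Q_k\psi)'|\le\theta\,Q_k\psi-(\theta-1)\,\Av\big[\phi_k'(1-\phi_k')\,\psi\circ\phi_k\big].
\end{equation}
So $h_k\in{\cal C}_1$, and $\max h_k\le q\min h_k$. We have
$\rho_n=\Av[D_kh_k(w_k)]$. Also $c\rho_k\le\rho_{k+1}\le\rho_k$ by (\ref{good}), and
$\rho_0>0$. Therefore, uniformly in $w\in I$ and $k<n$,
\begin{equation}\label{mult}
\rho_k\,h_{k+1}(w)\asymp\rho_n,\qquad h_0(w)\asymp\rho_n .
\end{equation}

Let $F\in C^2(I)$, and let $F_k(w)$ be the average of $F(w_n)$ when the recursion
starts from $w_k=w$. Then $F_k'=Q_k\cdots Q_{n-1}F'$. By the replacement rule,
\[
A=A_k+D_k\,s(\tau_k,w_k).
\]
Here $A_k$ is $m_x$ in the isolated cell of level $k$, and is a function of
$w_0,\xi_0,\dots,\xi_{k-1}$. The number $\tau_k$ is the probability that the
terminals of that cell are connected through the rest of the cell of level $n$. It is
a function of $\xi_k,\dots,\xi_{n-1}$. Let $U_k(w,\xi_k)$ be the average of
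$s(\tau_k,w)$ over $\xi_{k+1},\dots,\xi_{n-1}$. It is increasing in $\xi_k$, and has
bounded derivatives by (a).

Reveal $w_0,\xi_0,\xi_1,\dots$ in turn. When $\xi_k$ is revealed, the conditional
mean of $A$ changes by $D_k(U_k-\Av_{\xi_k}U_k)$. Orthogonality of martingale
increments gives
\begin{align}
\Cov(A,F(w_n))&=\Cov\big(\Av[A|w_0],F_0(w_0)\big)+\sum_{k=0}^{n-1}\Av\big[D_k\,g_k(w_k)\big],\label{mart}\\
g_k(w)&=\Cov_{\xi_k}\big(U_k(w,\xi_k),\,F_{k+1}(R_k(w,\xi_k))\big).\nonumber
\end{align}
A Lipschitz function of $\xi_k$ has variance at most $Cv_k$ times the square of its
Lipschitz constant. So
\begin{equation}\label{upper}
|g_k|\le Cv_k\sup|F_{k+1}'|,\qquad
\big|\Cov(\Av[A|w_0],F_0(w_0))\big|\le Cv_0\sup|F_0'| .
\end{equation}

\bul{Mixing of the Energy with the Temperature}

We now show that (\ref{mart}) depends on $F$, to leading order, through a single
number. The tool is Birkhoff's contraction of cones \cite{Birkhoff}, in an elementary
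form.

A function in ${\cal C}_2$ varies by a factor at most $q^2$. Hence (\ref{good}) and
(\ref{cone}) give $Q_k{\cal C}_2\subset{\cal C}_{2-\eta}$, with $\eta\in(0,1)$
independent of $k$. Put $\varepsilon=\eta/(4q^4)$. Let $f,h\in{\cal C}_{2-\eta}$ with
$h>0$, and put $\tilde h=f(0)h/h(0)$. Then $\tilde h\le q^4f$, and so
\[
|f'-\varepsilon\tilde h'|\le(2-\eta)f+2\varepsilon\tilde h\le2(f-\varepsilon\tilde h).
\]
Thus $f-\varepsilon\tilde h\in{\cal C}_2$.

Put $\|F\|=\sup|F'|+\sup|F''|$. We construct intervals $[\lambda_k^-,\lambda_k^+]$,
shrinking as $k$ decreases, such that
\[
F_k'-\lambda_k^-h_k\in{\cal C}_2,\qquad\lambda_k^+h_k-F_k'\in{\cal C}_2 .
\]
At $k=n$ take $\lambda_n^\pm=\pm\|F\|$. Given the interval at $k+1$, applying $Q_k$
shows that $f_-=F_k'-\lambda_{k+1}^-h_k$ and $f_+=\lambda_{k+1}^+h_k-F_k'$ lie in
${\cal C}_{2-\eta}$. So we may take
$\lambda_k^\pm=\lambda_{k+1}^\pm\mp\varepsilon f_\pm(0)/h_k(0)$. Since
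$f_++f_-=(\lambda^+_{k+1}-\lambda^-_{k+1})h_k$, the length is multiplied by
$1-\varepsilon$.

The number
\[
\lambda=\frac{\Av[D_nF'(w_n)]}{\rho_n}=\frac{\Av[\alpha(w_0)F_0'(w_0)]}{\Av[\alpha(w_0)h_0(w_0)]}
\]
lies in the last interval, and therefore in all of them. Hence
\begin{equation}\label{memory}
|F_k'-\lambda h_k|\le2\|F\|(1-\varepsilon)^{n-k}h_k .
\end{equation}
Apply (\ref{mart}) and (\ref{upper}) to the function $F(w)-\lambda w$. By
(\ref{mult}) and (\ref{memory}), the terms are bounded by a geometric series with sum
$O(\rho_n\|F\|)$. This proves the following formula.

\begin{prop}\label{jordan}
For every $F\in C^2(I)$,
\begin{equation}\label{mix}
\Cov(A,F(w_n))=\Gamma\,\Av[\nabla_xF(w_n)]+O(\rho_n\|F\|).
\end{equation}
\end{prop}

Seen from outside the cell, the random number $A$ acts as $\Gamma$ times a change of
the local temperature. In replica language such a change is an insertion of
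$E_t=\sum_aE_a$. So (\ref{mix}) is the lattice form of the mixing
$E_a\to E_a+\Gamma E_t$. In field theory, mixing of this kind is traced in \cite{AN}
to Gaussian integration by parts. No assumption on the shape of the law is needed
here.

\bul{Positivity of the Logarithmic Coupling}

Take $F(w)=w$, so that $F_k'=h_k$. Every covariance in (\ref{mart}) is then between
increasing functions of independent variables. All terms are therefore nonnegative.
The upper bound $\Gamma\le C\sum_{k<n}v_k$ follows from (\ref{upper}) and
(\ref{mult}).

For the lower bound fix $1\le k<n$ and $w\in I_1$. Let $j$ be the edge of $H$
occupied by the cell of level $k$. By (G2), one end of $j$ is not a terminal. Choose
a self-avoiding path in $H-j$ between the ends of $j$, and let $i$ be its edge at
that end. Call $\zeta$ the component of $\xi_k$ on $i$. Suppose that the other $M-2$
components lie in $I_0$. Then two derivatives are bounded below, for all
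$\zeta\in I$.

First, $\partial R_k/\partial\zeta\ge c$. This follows from (G1), (d) and
compactness.

Second, $\partial\tau_k/\partial\zeta\ge c$. The higher levels act as one bond
between the terminals of $H$, with some coupling in $I$. If the chosen path is open
and the rest of $H-j$ is closed, then $i$ is pivotal for joining the ends of $j$,
whatever the state of that bond. So (d) and compactness apply again. It follows that
$\partial U_k/\partial\zeta\ge c$.

Both derivatives are always nonnegative, and the event used has probability at least
$\delta^{M-2}$. Hence the conditional means of $U_k$ and $F_{k+1}\circ R_k$, given
$\zeta$, have slopes at least $c$ and $c\min h_{k+1}$. Their conditional covariance
is nonnegative by the Harris inequality. For increasing functions $f,\tilde f$ one
has $\Cov(f(\zeta),\tilde f(\zeta))\ge\inf f'\inf\tilde f'\,\Var\zeta$. Therefore
\[
g_k(w)\ge c\,v_k\min h_{k+1},\qquad w\in I_1 .
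\]
By (\ref{good}) at step $k-1$, we have
$\Av[D_k1_{\{w_k\in I_1\}}]\ge c\rho_{k-1}\ge c\rho_k$. With (\ref{mult}), the $k$-th
term of (\ref{mart}) is at least $cv_k\rho_n$.

\begin{prop}\label{positive}
\quad $\displaystyle c\sum_{k=1}^{n-1}v_k\le\Gamma\le C\sum_{k=0}^{n-1}v_k$.
\end{prop}

\bul{The Coupling at a Fixed Point}

Let the bonds of $H$ be equivalent, and let $\mu_0=\mu^*$ be a fixed point as in
Proposition \ref{flow}. Then $Q_k=Q$ for all $k$. Below, $\vartheta<1$ is a constant
that may change from line to line. The nested intervals constructed above give
\begin{equation}\label{PF}
Q^m\psi/Q^m1=\nu(\psi)+O(\vartheta^m\|\psi\|_{C^1})
\end{equation}
uniformly on $I$. The functional $\nu$ is positive and normalized, so it is a
probability measure. Put $\rho=\nu(Q1)$, which lies in $(0,1)$ by (\ref{good}).
Taking $\psi=Q1$ in (\ref{PF}) shows that $\rho^{-m}Q^m1=h+O(\vartheta^m)$ for a
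positive continuous function $h$. Hence
$\rho_k={\rm const}\cdot\rho^k(1+O(\vartheta^k))$.

For $F(w)=w$, the functions $U_k$ and $g_k$ depend only on $m=n-k$. Write them as
$U^{(m)}$ and $g^{(m)}$. By the replacement rule, one more level adds to $U^{(m)}$
the average of $\partial w_{k+m}/\partial w_k$ times a number in $[0,1]$. So
\[
0\le U^{(m+1)}-U^{(m)}\le\max Q^{m-1}1\le C\rho^m,
\]
and $U^{(m)}$ converges exponentially fast to a limit $U$. Let $\ell$ be a primitive
of $h$. The functions $\rho^{-m}g^{(m)}$ are bounded in $C^1$. They converge
uniformly and exponentially fast to
$\rho^{-1}\Cov_\xi(U(w,\xi),\ell(R(w,\xi)))$.

The $k$-th term of (\ref{mart}) equals $\Av[\alpha(w_0)(Q^kg^{(n-k)})(w_0)]$. By
(\ref{PF}) it is $\rho_n(\gamma+O(\vartheta^k+\vartheta^{n-k}))$, where
\begin{equation}\label{gamma}
\gamma=\frac1\rho\int\nu(dw)\,\Cov_\xi\big(U(w,\xi),\ell(R(w,\xi))\big).
\end{equation}
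We sum over $k$, and use Proposition \ref{positive} for the sign.

\begin{prop}\label{fixed}
At such a fixed point, $\rho_n\asymp\rho^n$ and $\Gamma=\gamma n+O(1)$, with
$\gamma>0$.
\end{prop}

\section{Quenched Correlation Functions \& Logarithmic Conformal Field Theory}

\bul{Two-Point Functions}

Let $x_1,\dots,x_N$, $N\ge2$, lie in edge-disjoint cells of levels $n_i\ge1$. Write
$A^{(i)},D^{(i)},y_i,\Gamma_i$ for the quantities $A,D_n,w_n,\Gamma$ of the $i$-th
cell, and put
\[
{\cal P}=\prod_i\Av D^{(i)} .
\]
Different cells are independent of each other and of the remaining couplings.

Let $W$ be $\ln Z$ for the lattice in which the cells are replaced by bonds of
couplings $y_1,\dots,y_N$. For $B\subset\{1,\dots,N\}$ define
$Y_B=\big(\prod_{i\in B}D^{(i)}\big)\,\partial_BW$, where
$\partial_B=\prod_{i\in B}\partial/\partial y_i$. By (\ref{mx}) and the replacement
rule,
\begin{equation}\label{split}
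m_{x_i}=A^{(i)}+Y_{\{i\}},\qquad
\Big\langle\prod_{i\in B}E_{x_i}\Big\rangle_c=Y_B\quad(|B|\ge2).
\end{equation}
The derivatives of $W$ are bounded by (a).

Take $N=2$. Then $\Cov(A^{(1)},A^{(2)})=0$ and
$\Cov(Y_{\{1\}},Y_{\{2\}})=O({\cal P})$. Apply Proposition \ref{jordan} with $F(y_1)$
equal to the conditional mean of $Y_{\{2\}}$ given $y_1$. This gives
$\Cov(A^{(1)},Y_{\{2\}})=\Gamma_1\chi_2+O({\cal P})$. Hence
\begin{equation}\label{two}
\kappa_2=(\Gamma_1+\Gamma_2)\chi_2+O({\cal P}).
\end{equation}

Suppose now that the two cells have level $n$ and belong to the same cell of level
$n+1$, and that $L\ge n+2$. We claim that $\chi_2\asymp\cal P$. The upper bound is
(a), and $\partial_1\partial_2W\ge0$ always. Consider the event that the other $M-2$
cells of level $n$, and the $M-1$ siblings of the cell of level $n+1$, all have
couplings in $I_0$. It has probability at least $\delta^{2M}$ and is independent of
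the two marked cells.

On this event the exterior of the cell of level $n+1$ acts as one bond, whose
coupling stays in a compact subset of $(0,\ln q)$. Indeed, no edge of $H$ is a bridge
and no edge joins the terminals. The graph $H$ with this extra bond is 2-connected,
so the two marked edges lie on a common cycle. By (\ref{one}), (d) and compactness,
$\partial_1\partial_2W\ge c$ for all $y_1,y_2$. This proves the claim.

Since $\kappa_2\ge0$ by the Harris inequality, (\ref{two}) and Propositions
\ref{flow}, \ref{positive} and \ref{fixed} give our first result.

\begin{theorem}
Let $H$ be any generator and $q>1$. Let $\mu_0$ be critical, with positive mass on
$(0,\ln q)$. Let $x_1,x_2$ lie in different cells of level $n\ge1$ inside one cell of
level $n+1$, and let $L\ge n+2$. Then
\begin{equation}
\frac{\kappa_2}{\chi_2}=\Gamma_1+\Gamma_2+O(1),\qquad
1+\frac{\kappa_2}{\chi_2}\asymp1+\sum_{k<n}v_k .
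\end{equation}
In particular, the ratio is bounded if and only if $\sum_kv_k<\infty$. If the
disorder is relevant and $\mu_0$ is not a point mass, then
$1+\kappa_2/\chi_2\asymp n\asymp\ln r$. If the bonds are equivalent and $\mu_0$ is a
random fixed point $\mu^*$, then
\begin{equation}
\chi_2\asymp\rho^{2n},\qquad\kappa_2=(2\gamma n+O(1))\,\chi_2,
\end{equation}
with $\gamma>0$ given by (\ref{gamma}).
\end{theorem}

For the diamond lattice with $q>4+2\sqrt2$, the logarithm is thus present at the
critical point of every non-constant law of finite ferromagnetic couplings, however
weak or strong the disorder.

\bul{$N$-Point Functions}

Let $\pi$ be a partition of $\{1,\dots,N\}$. Denote by $C_\pi$ the joint disorder
cumulant of the thermal cumulants $\langle\prod_{i\in B}E_{x_i}\rangle_c$,
$B\in\pi$. One block gives $\chi_N$, and $N$ singletons give $\kappa_N$. Every
quenched average of a product of thermal correlations at distinct bonds is a
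polynomial in such quantities.

Let $S$ be the set of points that form singletons in $\pi$, and let $\pi'$ be the
collection of the other blocks. Define $\nabla_SC_{\pi'}$ as the mixed derivative of
$C_{\pi'}$ under deterministic shifts of the $K_{x_i}$, $i\in S$. By the Leibniz
rule, it is the sum of the cumulants obtained by attaching each point of $S$ to some
block of $\pi'$. By (\ref{split}) and (a), it is $O({\cal P})$.

Insert (\ref{split}) in $C_\pi$ and expand by multilinearity. There is one term for
each $S'\subset S$. It is the joint cumulant of the $A^{(i)}$, $i\in S'$, and of the
$Y_B$ for the remaining blocks. If no block remains, the term vanishes by
independence. Otherwise we may center the $A^{(i)}$. The term is then the coefficient
of $\prod z_i\prod z_B$ in
\begin{equation}\label{gen}
\ln\Av\Big[\prod_{i\in S'}(1+z_iA^{(i)})\prod_B(1+z_BY_B)\Big].
\end{equation}

The remaining $Y_B$ depend on a cell $i\in S'$ only through $y_i$. Averaging over
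that cell therefore replaces the expectation over $y_i$ by the functional
\[
F\mapsto\Av F(y_i)+z_i\,\mathsf A_iF,\qquad\mathsf A_iF=\Cov(A^{(i)},F(y_i)),
\]
which still has total mass one. The coefficient in (\ref{gen}) is thus obtained as
follows. Write the cumulant of the $Y_B$ as a polynomial in their moments. For each
$i\in S'$, replace the expectation over $y_i$ by $\mathsf A_i$ in exactly one factor
of each monomial, and sum over the choices.

By Proposition \ref{jordan},
\[
\mathsf A_i=\Gamma_i\mathsf D_i+\mathsf G_i,\qquad\mathsf D_iF=\Av[\nabla_{x_i}F(y_i)],
\]
and both $|\mathsf D_iF|$ and $|\mathsf G_iF|$ are at most $C\|F\|\,\Av D^{(i)}$.
These functionals act on different variables, and all mixed derivatives of $W$ are
bounded, so the bounds multiply. Each $i\notin S'$ occurs in exactly one $Y_B$ and
supplies a factor $\Av D^{(i)}$. Hence the part in which $\mathsf D_i$ is chosen
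precisely for $i\in S''\subset S'$ is $O({\cal P})\prod_{i\in S''}\Gamma_i$.

It remains to identify the largest sets $S''$. If $\pi'$ is not empty, the largest is
$S''=S'=S$. Distributing the $\mathsf D_i$ over the factors is the Leibniz rule, so
the coefficient is $\nabla_SC_{\pi'}$. If $\pi'$ is empty, the largest sets omit one
point $j$. Their coefficient is
$\Av[\prod_{i\ne j}\nabla_{x_i}\,Y_{\{j\}}]=\chi_N$, for every $j$. This is our
second result.

\begin{theorem}
Let $H$, $q$ and $\mu_0$ be as in Theorem 1. Let $x_1,\dots,x_N$, $N\ge2$, lie in
edge-disjoint cells, and put $\bar\Gamma=1+\max_i\Gamma_i$.

(i) If $\pi$ has no singleton, then $C_\pi=O({\cal P})$.

(ii) If $\pi$ has both singletons and larger blocks, then
\begin{equation}
C_\pi=\Big(\prod_{i\in S}\Gamma_i\Big)\nabla_SC_{\pi'}+O\big({\cal P}\,\bar\Gamma^{|S|-1}\big).
\end{equation}

(iii) With $e_{N-1}$ the elementary symmetric polynomial of degree $N-1$,
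\begin{equation}\label{kN}
\kappa_N=e_{N-1}(\Gamma_1,\dots,\Gamma_N)\,\chi_N+O\big({\cal P}\,\bar\Gamma^{N-2}\big).
\end{equation}
\end{theorem}

So only the singletons produce logarithms. For example,
$\Cov(\langle E_{x_1}E_{x_2}\rangle_c,m_{x_3})=\Gamma_3\chi_3+O({\cal P})$, whereas
$\Cov(\langle E_{x_1}E_{x_2}\rangle_c,\langle E_{x_3}E_{x_4}\rangle_c)=O({\cal P})$.

Suppose that the bonds are equivalent and all $n_i=n$. Then each $\Gamma_i$ equals
$\kappa_2/(2\chi_2)+O(1)$, the ratio being taken at level $n$ as in Theorem 1.
Equation (\ref{kN}) becomes (\ref{intro2}). That relation contains no model-dependent
constant, and it holds whether or not $\mu_k$ converges. At a random fixed point it
reads
\begin{equation}
\kappa_N=N(\gamma n)^{N-1}\chi_N+O(\rho^{nN}n^{N-2}).
\end{equation}
For $N\ge3$ we claim no lower bound on $|\chi_N|$, which has no fixed sign. The
expansions hold for all configurations. They give the asymptotic ratio
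$\kappa_N/\chi_N$ along any sequence with $|\chi_N|\ge c\cal P$ and
$\Gamma_i\to\infty$.

\bul{Comparison with the Theory in $d$ Dimensions}

In this subsection only, we assume the hypothesis of \cite{RT}. In the limit of zero
replicas, correlation functions are covariant under conformal maps, with
\begin{equation}\label{hyp}
E_a\to\Omega^{-\Delta}\big(E_a+\gamma_0\ln\Omega\;E_t\big),\qquad E_t\to\Omega^{-\Delta}E_t .
\end{equation}
Here $\Omega(x)$ is the local scale factor, and $E_t=\sum_aE_a$ differentiates a
quenched average with respect to the local coupling. In particular, correlators of
$E_t$ alone vanish, and a correlator of one $E_a$ with $N-1$ fields $E_t$ is
$\chi_N$.

For $N\ge3$, choose for each $i$ two other points $j,k$, and put
$u_i=\ln(r_{ij}r_{ik}/r_{jk})$. A conformal map adds $\ln\Omega(x_i)$ to $u_i$. As in
the general solution of the Ward identities \cite{HPV}, the combinations
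$\hat E_a(x_i)=E_a(x_i)-\gamma_0u_iE_t(x_i)$ therefore have ordinary covariant
correlators.

Now $\kappa_N$ is a sum of products of correlators of fields with distinct replica
indices. Substitute $E_a=\hat E_a+\gamma_0u_iE_t$. Each factor of a nonzero product
must contain at least one $\hat E_a$. So the degree in the $u_i$ is at most $N-1$, and
this degree is reached only in the product with a single factor. Hence
\begin{equation}\label{cont}
\kappa_N=\gamma_0^{N-1}e_{N-1}(u_1,\dots,u_N)\,\chi_N+\dots,
\end{equation}
where the remainder is a polynomial of degree at most $N-2$ in the $u_i$ with
covariant coefficients. This is (\ref{kN}) with $\Gamma_i$ replaced by
$\gamma_0u_i$. For $N=3$, with $l_{ij}=\ln r_{ij}$,
\[
e_2(u)=4(l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23})-(l_{12}+l_{13}+l_{23})^2,
\]
which is the universal polynomial of \cite{RT} up to normalization.

For $N=2$, (\ref{hyp}) gives $\kappa_2/\chi_2=2\gamma_0\ln r+{\rm const}$. The
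inequalities $\kappa_2\ge0$ and $\chi_2\ge0$ hold on every graph with independent
ferromagnetic couplings, including $\mathbb Z^d$. Thus $\gamma_0\ge0$, and the
negative one-loop coefficient printed for this ratio in \cite{RT} cannot have the
right sign.

We have shown that, on hierarchical lattices, relevant ferromagnetic disorder forces
the energy into a Jordan cell with a positive coefficient. The same coefficient
governs the leading logarithm of every quenched correlation function of the energy.
Theorems 1 and 2 require no small parameter and no assumption about replica symmetry.
They apply to the Ising model, but we have not exhibited a generator with $\Lambda>1$
at $q=2$; our explicit examples with $\ln r$ growth are Potts models. We also do not
prove that the random fixed point is unique or attracting. On $\mathbb Z^d$,
equation (\ref{cont}) remains conditional on (\ref{hyp}). The decomposition over
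scales and the sign of its terms have direct analogues there. What is missing is a
Euclidean version of the estimates (\ref{mult}) and (\ref{memory}), and of the lower
bound at each scale.

\end{document}
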